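# The spectrum of a matrix semicircular element near zero, and the noncommutative rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order at zero of the spectral distribution of every centred matrix-valued semicircular element. For integer coefficients and arbitrary rank we prove an explicit bound whose exponent is optimal and whose constant is optimal within a factor 2. We then show that the iteration used by Hoffmann, Mai and Speicher yields the inner rank in polynomially many steps. Finally, we express the inner rank of every complex pencil exactly through one explicit semidefinite program.

## 1. Known and new results

Let $A=\sum_{k=1}^n a_kx_k\neq0$ be a pencil in noncommuting variables, with $a_k\in M_N(\mathbb C)$ not necessarily selfadjoint. Let $r$ be its inner rank; $A$ is *full* if $r=N$. Let $X=\sum a_k\otimes s_k$, with free standard semicircular elements $s_k$, and let $\mu$ be the distribution of $|X|$. Put
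$$\eta(V)=\sum a_kVa_k^*,\qquad \eta^*(U)=\sum a_k^*Ua_k,\qquad \sigma=\operatorname{Tr}\eta(1),\qquad \kappa=\max(1,\sigma/N).$$
By [MSY], $N\mu(\{0\})=N-r$. Define
$$\theta(y)=\int\frac{y^2}{y^2+x^2}\,d\mu(x),\qquad t(y)=N\theta(y)-(N-r),\qquad \mathcal N(x)=N\mu((0,x]).$$
Thus $t(y)\ge0$ is the error made when the corank is read off from $\theta(y)$.

### 1.1 Best previous results

**Effective bounds.** The main result of Hoffmann, Mai and Speicher [HMS] rests on the determinant bound of [MS]. It says that *full* selfadjoint integer pencils satisfy $t(y_0)\le\frac12$ at
$$y_0=(4e\|\eta(1)\|)^{1/2-2N}(4eN)^{-1/2}.$$
This gives a fullness test with an exponential bound on the number of iterations. They leave three problems open:

- certify the rank directly when $A$ is not full;
- control the parameters in $\mathcal N(x)\le cx^\beta$;
- improve the complexity.

**The exponent.** Some $\beta>0$ always exists [SS]. Krüger and Renfrew [KR] determined the exponent for variance profiles, that is, for the vector Dyson equation; see also [Ko]. I also recall 2026 preprints of V. Kargin that treat semisimple pencils, invariance of the exponent under congruence, and full Hermitian pencils in two variables. I know of no determination for general pencils.

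**The rank.** Deterministic polynomial-time algorithms are known [GGOW, IQS, HH, FSG]. I also recall a 2026 announcement of an NC algorithm by Chatterjee, Ghosh, Gurjar, Raj and Thierauf. The optimization approaches rely on geodesic convexity. I know of no earlier semidefinite formula for the rank.

This account of the literature is from memory.

### 1.2 New results

**Theorem 1 (optimal effective bound in every rank).** Let $A$ have integer coefficients. Put
$$\rho_r=\frac1r\Big(\frac{r-1}{\sigma}\Big)^{(r-1)/2}\quad(\rho_1=1),\qquad y_*=\frac1{2N}(4\kappa)^{-(N-1)/2}.$$

(a) For $0<y\le\rho_r$,
$$\tfrac12\mathcal N(y)\le t(y)\le (y/\rho_r)^{2/(r+1)}.$$

(b) For $0<y\le y_*$ we have $t(y)\le\frac12$. Hence $r=N-\lfloor N\theta(y)\rfloor$.

(c) For all integers $N\ge2$ and $M\ge1$ there is a full selfadjoint integer pencil with $\sigma=N+(N-1)M^2$ such that, for all $y>0$,
$$t(y)\ge \frac{w}{1+w},\qquad w=(M^{N-1}y)^{2/(N+1)}.$$

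By (c), the exponent in (a) is optimal. Letting $y\to0$ and then $M\to\infty$ shows that the constant is optimal within the factor $r^{2/(r+1)}<2$. Taking $M^2\ge N$ shows that $t(y)\le\frac12$ can fail for every $y>\kappa^{-(N-1)/2}$, so the power of $\kappa$ in (b) is also optimal.

In the two examples of [HMS], the thresholds $10^{-11}$ and $10^{-21}$ become $1/112$ and about $1/3000$. They now certify the rank itself.

The exact exponent of an individual pencil is given by an algebraic invariant. For a subspace $E'$ write $AE'=\sum_k a_kE'$. Call $E'$ *tight* if it maximizes $\dim E'-\dim AE'$. This function is supermodular, so there is a smallest tight subspace $E_-$ and a largest one $E_+$. The induced pencil
$$A^\circ:E_+/E_-\longrightarrow AE_+/AE_-$$
is the *core* of $A$. By (K1) below it is square and full, of size at most $r$, and it equals $A$ when $A$ is full.

Pencils $A$ and $gAh$, with $g,h$ invertible scalar matrices, are *equivalent*. A full pencil is *simple* if it has no nonzero proper tight subspace. It is *semisimple* if it is equivalent to a direct sum of simple pencils.

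The **depth** $L$ of $A$ is the least number of diagonal blocks in a block upper triangular pencil that is equivalent to $A^\circ$ and has semisimple diagonal blocks. A maximal chain of tight subspaces gives one such form, so $L\le r$. We put $L=0$ if $E_-=E_+$.

**Theorem 2 (exact exponent).** Let $A$ be any complex pencil, of depth $L$. If $L=0$, then $\mathcal N(x)=0$ for small $x$. If $L\ge1$, then near zero
$$t(y)\asymp y^{2/(L+1)},\qquad \mathcal N(x)\asymp x^{2/(L+1)}.$$
If $L\ge1$ and the $a_k$ are selfadjoint, the distribution of $X$ has, on a punctured neighbourhood of $0$, a density asymptotic to $c|x|^{-(L-1)/(L+1)}$ with $c>0$.

Next consider the iteration
$$U_0=0,\qquad V_m=(y+\eta^*(U_m))^{-1},\qquad U_{m+1}=(y+\eta(V_m))^{-1}.$$
For selfadjoint coefficients this is, up to the factor $-i$, the iteration of [HRS, HMS] started at $-i/y$. The step bound in [HMS] is a power of $1/y$. For the trace, a logarithm suffices.

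**Theorem 3 (logarithmic dependence on $y$).**

(a) For every complex pencil, every $y>0$ and every $m\ge1$,
$$y\operatorname{Tr}U_m\le N\theta(y)\le y\operatorname{Tr}V_m\le y\operatorname{Tr}U_m+\frac Nm\log\Big(1+\frac\kappa{y^2}\Big).$$

(b) For integer pencils, one run of $O(N^2\log 2\kappa)$ steps, with iterates rounded to $O(N\log2\kappa)$ bits per entry, determines $r$.

**Theorem 4 (semidefinite formula for the rank).** For every complex pencil,
$$N-r=\max\left\{\operatorname{Tr}K:\ K=K^*,\ \begin{pmatrix}K&K&Ka_1^*&\cdots&Ka_n^*\\ K&1&&&\\ a_1K&&\eta(K)&&\\ \vdots&&&\ddots&\\ a_nK&&&&\eta(K)\end{pmatrix}\ge0\right\},$$
where blank blocks are zero. The maximizer is unique, and its range is $E_-$.

Theorems 1–3 settle the three problems left open in [HMS]. To my knowledge, Theorems 1, 2, 3(a) and 4 go beyond all earlier results. Theorem 3(b) makes the method of [HMS] polynomial; I do not claim that it is faster than the other polynomial-time rank algorithms.

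## 2. Preliminaries

Realize $s_k=\ell_k+\ell_k^*$, for $k\le n+1$, on the full Fock space, where $\ell_j^*\ell_k=\delta_{jk}$. Let $(\mathcal M,\tau)$ be the tracial von Neumann algebra generated by the $s_k$, and let $\mathbb E=\mathrm{id}\otimes\tau$. The Frobenius norm is written $\|\cdot\|_2$.

We use the following known results. The first three also apply to $p\times q$ pencils, by padding with zeros.

**(K1)** The inner rank equals $q-\max_{E'}(\dim E'-\dim AE')$ [FR]. It is also the rank over the free skew field [C], so a pencil of rank $r$ has a full $r\times r$ submatrix. A square pencil is full if and only if $A(Z)=\sum a_k\otimes Z_k$ is invertible for some complex square matrices $Z_k$ (see [GGOW]).

**(K2)** The von Neumann dimension of $\ker X$ is $q-r$ [MSY].

**(K3)** The positive definite matrices $U=y\,\mathbb E(y^2+XX^*)^{-1}$ and $V=y\,\mathbb E(y^2+X^*X)^{-1}$ satisfy
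$$U^{-1}=y+\eta(V),\qquad V^{-1}=y+\eta^*(U).\tag{1}$$
This is the operator-valued semicircle equation (see [HRS]) for $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. The Cauchy transform of that operator at $iy$ is $-i(U\oplus V)$, because its odd moments vanish.

**(K4)** For a full integer pencil, $\Delta:=\exp\int\log x\,d\mu(x)\ge e^{-1/2}$ [MS, Corollary 1.4].

**(K5)** Every simple pencil is equivalent to a *doubly stochastic* one, meaning that $\eta(1)=\eta^*(1)=1$ [Ki, G].

**(K6)** For selfadjoint coefficients, the Cauchy transform of $X$ is algebraic [SS].

For square pencils, $y\operatorname{Tr}U=y\operatorname{Tr}V=N\theta(y)$. By (1), the scaled coefficients $b_k=U^{1/2}a_kV^{1/2}$ satisfy
$$\sum b_kb_k^*=1-yU,\qquad \sum b_k^*b_k=1-yV.\tag{2}$$
The definitions and Fubini's theorem give
$$\mathcal N(y)\le2t(y),\qquad t(y)=\int_0^\infty\mathcal N(yu)\frac{2u\,du}{(1+u^2)^2}.\tag{3}$$

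**Lemma 5.** (a) Suppose $X'=gXh$, with $g,h$ invertible matrices over $\mathcal M$. Then $\mathcal N_X(x/C)\le\mathcal N_{X'}(x)\le\mathcal N_X(Cx)$ for some $C\geq1$, and $t_{X'}\asymp t_X$.

(b) If $B$ is a full $r\times r$ submatrix of $A$, then $\mathcal N_A\le\mathcal N_B$ and $t_A\le t_B$.

*Proof.* Let $R_X(x)=(\operatorname{Tr}\otimes\tau)1_{(x,\infty)}(|X|)$, so that $\mathcal N_X=r-R_X$. The standard singular value inequality [FK, Lemma 2.5] gives
$$R_{gXh}(\|g\|\|h\|x)\le R_X(x).$$
In both parts the two operators have the same rank, so the claims about $\mathcal N$ follow. For $t$, use (3) and the inequality $t(Cy)\le C^2t(y)$. ∎

The next functional is a regularized form of Gurvits's capacity [G]. A commutative version appears in the work of Ajanki, Erdős and Krüger on quadratic vector equations. For positive definite $P,Q$ and $y\ge0$, put
$$\Phi_y(P,Q)=\operatorname{Tr}P\eta(Q)+y\operatorname{Tr}(P+Q)-\log\det(PQ)-2N.$$
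Also put $\Lambda(y)=N\int\log(y^2+x^2)\,d\mu(x)$.

**Lemma 6.** Every critical point of $\Phi_y$ is a global minimum. For $y>0$ we have $\Lambda(y)=\min\Phi_y$. If $A$ is full and $\Delta>0$, then
$$e^{-N}(y^2+\|X\|^2)^{-N}\le\det(UV)\le(e\Delta^2)^{-N}.\tag{4}$$
The lower bound holds for every square pencil.

*Proof.* Any two pairs are joined by a curve $(P^{1/2}e^{sH}P^{1/2},\,Q^{1/2}e^{sH'}Q^{1/2})$ with $H,H'$ Hermitian. Expand in eigenbases of $H$ and $H'$. Along the curve, $\Phi_y$ is an affine function of $s$ plus a nonnegative combination of exponentials, so it is convex. This proves the first claim.

By (1), $(U,V)$ is critical. Therefore
$$\frac d{dy}\Phi_y(U(y),V(y))=\operatorname{Tr}(U+V)=\Lambda'(y).$$
As $y\to\infty$ we have $yU,yV\to1$, so both $\Phi_y(U,V)$ and $\Lambda(y)$ are $2N\log y+o(1)$. Hence they are equal.

Since $\operatorname{Tr}U\eta(V)=N-N\theta(y)$, this equality reads
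$$-\log\det(UV)=N+N\int\Big[\log(y^2+x^2)-\frac{y^2}{y^2+x^2}\Big]d\mu(x).$$
The integrand is at most $\log(y^2+\|X\|^2)$. It is at least $\log x^2$, because
$$\log(1+y^2/x^2)\ge y^2/(y^2+x^2).\tag{5}$$
This proves (4). ∎

## 3. Proof of Theorem 1

**Proposition 7.** Let $A$ be a full complex pencil, and suppose $t=t(y)\le1$. Then
$$t^{N+1}\le y^2\det(UV)\,N^2\Big(\frac{\sigma}{N-1}\Big)^{N-1},$$
where the last factor is $1$ if $N=1$.

*Proof.* Change orthonormal bases in the source and the target so that $U=\operatorname{diag}(u_i)$ and $V=\operatorname{diag}(v_j)$. Put $m_{ij}=\sum_k|(a_k)_{ij}|^2$, so that $\sum m_{ij}=\sigma$. Define a matrix indexed by $\{0,\dots,N\}$ by
$$D_{00}=1-t,\qquad D_{i0}=yu_i,\qquad D_{0j}=yv_j,\qquad D_{ij}=u_im_{ij}v_j\quad(i,j\ge1).$$
The diagonal entries of (2), together with $y\operatorname{Tr}U=y\operatorname{Tr}V=t$, show that $D$ is doubly stochastic.

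By Birkhoff's theorem, $D$ is a convex combination of permutation matrices. The permutations that move $0$ have total weight $t>0$. Their normalized average is a doubly stochastic matrix $(d_{ij})$ with $d_{00}=0$ and $t\,d_{ij}\le D_{ij}$. Summing over the entries with $d_{ij}>0$ gives
$$\begin{aligned}(N+1)\log t&\le\sum_{i,j\ge0} d_{ij}\log\frac{D_{ij}}{d_{ij}}\\
&=2\log y+\log\det(UV)+\sum_id_{i0}\log\frac1{d_{i0}}+\sum_jd_{0j}\log\frac1{d_{0j}}+\sum_{i,j\ge1}d_{ij}\log\frac{m_{ij}}{d_{ij}}.\end{aligned}$$
Each of the two entropy sums is at most $\log N$. Since $\sum_{i,j\ge1}d_{ij}=N-1$, Jensen's inequality bounds the last sum by $(N-1)\log\frac\sigma{N-1}$. ∎

**Part (a).** First let $A$ be full. By (K4) and (4), $\det(UV)\le1$. Proposition 7 therefore gives
$$t(y)\le(y/\rho_N)^{2/(N+1)}\qquad\text{whenever }t(y)\le1.$$
Suppose $t(y)>1$ for some $y\le\rho_N$. Since $t$ is continuous and $t(0+)=0$, there is $y'<\rho_N$ with $t(y')=1$. This contradicts the displayed bound, so (a) holds for full pencils.

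In general, choose a full $r\times r$ submatrix $B$ by (K1). It has integer coefficients and $\sigma_B\le\sigma$. Now apply Lemma 5(b). The lower bound in (a) is (3).

**Part (b).** Put $k=r-1$. Since $(N/k)^k\le\binom Nk\le2^{N-1}$,
$$2^{r+1}\rho_r^{-2}=4r^2(2\sigma/k)^k\le4N^2(2\kappa)^k2^{N-1}\le y_*^{-2}.$$
Here zeroth powers are read as $1$. Part (a) now gives $t(y)\le\frac12$ for $y\le y_*$.

**Part (c).** Take $A=x_1\,1+Mx_2J$, where $J$ has ones on the superdiagonal and zeros elsewhere. This pencil is full. Reversing the order of its rows makes both coefficients symmetric and does not change $|X|$.

The maps $\eta$ and $\eta^*$ preserve diagonal matrices. The iteration converges to $(U,V)$, by [HRS] or by §5(a) below, so $U$ and $V$ are diagonal. Put $f_i=M^2u_iv_{i+1}$ for $1\le i<N$, and $f_0=f_N=0$. Then (1) reads
$$yu_i+u_iv_i+f_i=1=yv_i+u_iv_i+f_{i-1}.$$
Subtracting and summing gives
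$$f_i+yu_i=y\sum_{j\le i}v_j-y\sum_{j<i}u_j\le t.$$
Thus $f_i\le t$ and $u_iv_i\ge1-t$. If $t\ge1$ there is nothing to prove. Otherwise
$$t^{N+1}\ge (yv_1)f_1\cdots f_{N-1}(yu_N)=y^2M^{2(N-1)}\prod_iu_iv_i\ge w^{N+1}(1-t)^{N+1}.$$
Hence $t\ge w(1-t)$, as required. ∎

## 4. Proof of Theorem 2

Put $\beta=2/(L+1)$. Constants in this section may depend on $A$, but not on $y\in(0,1]$.

### 4.1 The upper bound for full pencils

By (K5) and Lemma 5(a), we may assume that $A$ is block upper triangular with $L$ doubly stochastic diagonal blocks. A superscript $0$ will denote the block diagonal part.

Write arbitrary $P,Q>0$ as $P=g^*g$ and $Q=hh^*$, with $g,h$ upper triangular. Then
$$\operatorname{Tr}P\eta(Q)=\sum\|ga_kh\|_2^2\ge\sum\|g^0a_k^0h^0\|_2^2,$$
while $\det g=\det g^0$ and $\det h=\det h^0$. The pair $(1,1)$ is critical for the functional $\Phi_0$ of the doubly stochastic pencil $A^0$, with value $-N$. Lemma 6 therefore gives $\Phi_y(P,Q)\ge\Phi_0(P,Q)\ge-N$ for the pencil $A$. Hence $\Lambda(0+)\ge-N$.

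Now let $\varepsilon=y^\beta$. Let $P$ equal $\varepsilon^{(L+1)/2-i}$ on the $i$-th block, and let $Q=P^{-1}$. In $\operatorname{Tr}P\eta(Q)$, the block $(i,j)$ of $a_k$ has weight $\varepsilon^{j-i}$. Thus
$$\Lambda(y)\le\Phi_y(P,Q)\le-N+\sigma\varepsilon+2Ny\varepsilon^{-(L-1)/2}=-N+(\sigma+2N)y^\beta.$$
By (5) and monotone convergence,
$$t(y)\le\Lambda(y)-\Lambda(0+)\le(\sigma+2N)y^\beta.$$

### 4.2 The lower bound for full pencils

The scaled pencil (2) will turn out to lie within $O(\sqrt t)$ of a semisimple pencil. We first construct a covariant that is nonzero at $A$ and vanishes to order $L-1$ at that semisimple pencil.

**Step 1: a module attached to a pencil.** Write $E$ and $F$ for the source and target copies of $\mathbb C^N$. By (K1), fix $Z\in M_d(\mathbb C)^n$ with $A(Z)$ invertible. For any pencil $B=\sum b_kx_k$ with $B(Z)$ invertible, write
$$B(Z)^{-1}=\sum_{i,j\le d} c_{ij}\otimes e_{ij},\qquad c_{ij}:F\to E.$$

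Let $\mathcal F$ be the free unital algebra on letters $\mathsf e,\mathsf b_k,\mathsf c_{ij}$. Define a representation $\pi_B$ on $E\oplus F$ by sending $\mathsf e$ to the projection onto $E$, and the other letters to $b_k$ and $c_{ij}$, extended by zero. Then
$$\pi_{gBh}(\cdot)=\Gamma\,\pi_B(\cdot)\,\Gamma^{-1},\qquad \Gamma=h^{-1}\oplus g.\tag{6}$$

The submodules of $\pi_B$ are exactly the spaces $E'\oplus BE'$ with $E'$ tight. Indeed, if $E'$ is tight, then $B(Z)$ maps $E'\otimes\mathbb C^d$ bijectively onto $BE'\otimes\mathbb C^d$, so every $c_{ij}$ maps $BE'$ into $E'$. Conversely, a submodule has the form $E'\oplus F'$ with $BE'\subset F'$. Injectivity of $B(Z)^{-1}$ and of $B(Z)$ gives
$$\dim F'\le\dim E'\le\dim BE',$$
so $F'=BE'$ and $E'$ is tight.

Inverting $B(Z)$ commutes with passing to such subspaces and their quotients. Thus a subquotient of $\pi_B$ is the module of the induced pencil. By the description of submodules, if that module is semisimple, so is the induced pencil.

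**Step 2: the covariant.** Let $\mathcal R=\pi_A(\mathcal F)$, and let $\mathcal J$ be its Jacobson radical. The radical filtration $\mathcal J^i(E\oplus F)$ has semisimple layers. By Step 1 it gives a triangular form of $A$ with semisimple diagonal blocks. It therefore has at least $L$ nonzero layers, so $\mathcal J^{L-1}\ne0$. Here $\mathcal J^0=\mathcal R$.

Let $e=\pi_A(\mathsf e)$. The identity $A(Z)A(Z)^{-1}=1$ expresses $1-e$ as a linear combination of the products $a_kc_{ij}$. Hence $\mathcal Re\mathcal R=\mathcal R$. Likewise $\mathcal R(1-e)\mathcal R=\mathcal R$. It follows that $e\mathcal J^{L-1}(1-e)\ne0$.

We can therefore fix $w_0,\dots,w_{L-1}\in\mathcal F$, with $\pi_A(w_i)\in\mathcal J$ for $i\ge1$, such that
$$w=\mathsf e\,w_0w_1\cdots w_{L-1}(1-\mathsf e)\qquad\text{satisfies}\qquad\pi_A(w)\ne0.$$

**Step 3: compactness.** Now let $B=U^{1/2}AV^{1/2}$. By (2), $\|b_k\|\le1$. By the lower bound in (4),
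$$|\det B(Z)|=\det(UV)^{d/2}|\det A(Z)|\ge c_0>0.$$
Let $\Omega$ be the compact set of pencils with coefficient norms at most $1$ and $|\det B(Z)|\ge c_0$. On $\Omega$, the map $B\mapsto B(Z)^{-1}$ is bounded, and it is Lipschitz by the resolvent identity. So each map $B\mapsto\pi_B(w_i)$ is bounded and Lipschitz on $\Omega$.

**Step 4: the off-diagonal blocks are small.** Transport the radical filtration to $\pi_B$ by (6), and list it increasingly as $E_j\oplus F_j$. Let $P_j$ and $Q_j$ be the orthogonal projections onto $E_j$ and $F_j$. They have equal rank, and $Q_jb_kP_j=b_kP_j$. By (2),
$$\sum_k\|Q_jb_k(1-P_j)\|_2^2=\operatorname{Tr}Q_j(1-yU)-\operatorname{Tr}P_j(1-yV)\le y\operatorname{Tr}V=t.$$

Define $B^0$ by $b_k^0=\sum_j(Q_j-Q_{j-1})b_k(P_j-P_{j-1})$. Since
$$b_k-b_k^0=\sum_j(Q_j-Q_{j-1})b_k(1-P_j),$$
we get $\sum_k\|b_k-b_k^0\|_2^2\le Nt$. Taking the block diagonal part does not increase norms and preserves the determinant of a block triangular matrix. Hence $B^0\in\Omega$.

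**Step 5: conclusion.** The module $\pi_{B^0}$ is isomorphic to the direct sum of the radical layers of $\pi_A$, which $\mathcal J$ annihilates. Thus $\pi_{B^0}(w_i)=0$ for $i\ge1$. Steps 3 and 4 give $\|\pi_B(w_i)\|\le C\sqrt t$ for these $i$.

View $\pi_A(w)$ and $\pi_B(w)$ as maps $F\to E$. By (6), $\pi_A(w)=V^{1/2}\pi_B(w)U^{1/2}$. Since $\|U\|,\|V\|\le t/y$,
$$0<\|\pi_A(w)\|\le C'\,\frac ty\,t^{(L-1)/2}.$$
Hence $t(y)\ge cy^\beta$.

It remains to pass from $t$ to $\mathcal N$. By (3) and §4.1, $\mathcal N(x)\le Cx^\beta$ for all $x>0$. Splitting the integral in (3) at $u=R$ gives
$$cy^\beta\le t(y)\le\mathcal N(Ry)+C''R^{\beta-2}y^\beta.$$
A large fixed $R$ yields $\mathcal N(x)\asymp x^\beta$.

### 4.3 Pencils of arbitrary rank

Call a rectangular pencil $B$ *expanding* if $\dim BE'>\dim E'$ for every nonzero subspace $E'$.

**Lemma 8.** Let $B$ be an expanding $p\times q$ pencil, with semicircular operator $Y$. Let $\Pi$ be the projection onto $\ker Y^*$. Then $\mathbb E\Pi$ is positive definite, and $Y^*Y$ is invertible.

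*Proof.* The case $q=0$ is trivial. Otherwise, (K1) and (K2) show that $\ker Y=0$ and that $\Pi$ has trace $p-q$.

Suppose $(\mathbb E\Pi)f=0$ with $0\ne f\in\mathbb C^p$. Faithfulness of $\tau$ gives $\Pi(f\otimes1)=0$. So $\Pi$ annihilates the operator of the enlarged pencil $\widetilde B=[\,B\ \ fx_{n+1}\,]$. By (K2), $\widetilde B$ has rank at most $q$.

On the other hand, let $0\neq E'\subset\mathbb C^{q+1}$. If $E'\cap\mathbb C^q\ne0$, then
$$\dim\widetilde BE'\ge\dim(E'\cap\mathbb C^q)+1\ge\dim E'.$$
Otherwise $E'$ is a line whose image contains $f$. By (K1), $\widetilde B$ has rank $q+1$. This contradiction proves $\mathbb E\Pi>0$.

As $y\to0$, the matrices of (K3) for $B$ satisfy $yU\to\mathbb E\Pi$ and $yV\to0$. By (2), for small $y$ the scaled coefficients satisfy
$$\lambda_{\min}\Big(\sum b_k^*b_k\Big)>\Big\|\sum b_kb_k^*\Big\|.$$
Write $U^{1/2}YV^{1/2}=T_1+T_2$, with $T_1=\sum b_k\otimes\ell_k$ and $T_2=\sum b_k\otimes\ell_k^*$. Then
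$$T_1^*T_1=\sum b_k^*b_k\otimes1,\qquad T_2T_2^*=\sum b_kb_k^*\otimes1.$$
By the triangle inequality, $T_1+T_2$ is bounded below. Hence so is $Y$. ∎

The flags $E_-\subset E_+$ and $AE_-\subset AE_+$ put $A$ in the Dulmage–Mendelsohn form
$$\begin{pmatrix}A_1&*&*\\0&A^\circ&*\\0&0&A_3\end{pmatrix}.$$
Maximality of $E_+$ says that $A_3$ is expanding.

The adjoint pencil $A_1^*$ is expanding too. To see this, let $0\ne F'\subset AE_-$ and put $E'=E_-\ominus A_1^*F'$. Then $AE'\perp F'$, so $E'$ is a proper subspace of $E_-$ and is not tight. Therefore
$$\dim A_1^*F'=\dim E_--\dim E'>\dim AE_--\dim AE'\ge\dim F'.$$

Let $X_1,X^\circ,X_3$ be the operators of the diagonal blocks. By Lemma 8, $X_1$ has a right inverse and $X_3$ has a left inverse over $\mathcal M$. Column operations with $X_1$ and row operations with $X_3$ remove the starred blocks. Thus
$$gXh=X_1\oplus X^\circ\oplus X_3$$
with $g,h$ invertible over $\mathcal M$.

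The nonzero spectra of $|X_1|$ and $|X_3|$ are bounded away from $0$. By Lemma 5(a), $\mathcal N$ vanishes near zero if $L=0$. If $L\ge1$, the full case gives $\mathcal N(x)\asymp x^\beta$, and (3) gives $t(y)\asymp y^\beta$.

### 4.4 The density

Let $X$ be selfadjoint, with Cauchy transform $g$, and let $L\ge1$. By (K6), $g(z)-\mu(\{0\})/z$ has a convergent Puiseux expansion on a small upper half-disc. The distribution of $X$ is symmetric, so at $z=iy$ this function equals $-it(y)/(Ny)$. Its leading term is therefore $-ic(-iz)^{\beta-1}$ with $c>0$.

The expansion extends to the punctured real diameter. Stieltjes inversion gives there a density asymptotic to
$$\frac c\pi\sin\Big(\frac{\pi\beta}2\Big)|x|^{\beta-1}.$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

**Part (a).** Both half-steps reverse the order of positive matrices. Starting from $U_0=0$, induction gives
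$$U_m\le U_{m+1}\le U,\qquad V\le V_{m+1}\le V_m.$$
This proves the first two inequalities. It also shows that $\gamma_m=y\operatorname{Tr}(V_m-U_m)$ is nonincreasing.

For $m\ge1$,
$$y\operatorname{Tr}V_m=N-\operatorname{Tr}U_m\eta(V_m)=N-\operatorname{Tr}(U_mU_{m+1}^{-1})+y\operatorname{Tr}U_m.$$
Apply $1-\lambda\le-\log\lambda$ to the positive eigenvalues of $U_mU_{m+1}^{-1}$. This gives
$$\gamma_m=\operatorname{Tr}(1-U_mU_{m+1}^{-1})\le\log\det U_{m+1}-\log\det U_m.$$
Now telescope, using $U_{m+1}\le1/y$ and $U_1^{-1}=y+\eta(1)/y$:
$$m\gamma_m\le\sum_{j=1}^m\gamma_j\le\log\det\big(1+\eta(1)/y^2\big)\le N\log(1+\kappa/y^2).$$
This proves (a). The matrices $U-U_m$ and $V_m-V$ are positive and their traces tend to zero, so $U_m\to U$ and $V_m\to V$.

**Part (b).** Choose a power of two $y\in(y_*/2,y_*]$, and put
$$m=\lceil4N\log(1+\kappa/y^2)\rceil=O(N^2\log2\kappa).$$
Part (a) and Theorem 1(b) give
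$$N-r\le y\operatorname{Tr}V_m\le N-r+\tfrac34.$$

It remains to control rounding. Each exact half-step preserves a relation $\lambda^{-1}W\le W'\le\lambda W$ with $\lambda\ge1$. The exact iterates $V_0,U_1,V_1,\dots$ lie between $\alpha=(y+\sigma/y)^{-1}$ and $1/y$.

Put $\delta=1/(100mN)$. After each half-step, round to a symmetric dyadic matrix, with error at most $\delta\alpha/2$ in operator norm. While $\lambda\le2$, each rounding multiplies $\lambda$ by at most $(1-\delta)^{-1}$. So throughout the run
$$\lambda\le(1-\delta)^{-2m}\le1+\frac1{49N}.$$
Since $y\operatorname{Tr}V_m\le N$, the computed value $y\operatorname{Tr}\widetilde V_m$ is in error by at most $1/49$. Thus
$$r=N-\big\lfloor y\operatorname{Tr}\widetilde V_m+\tfrac18\big\rfloor.$$
The stored entries need $O(\log(N/(\delta\alpha y)))=O(N\log2\kappa)$ bits. ∎

## 6. Proof of Theorem 4

The argument follows the classical description, due to Willems, of the extremal solution of a Riccati equation by a linear matrix inequality.

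Let $\mathcal L_y(K)$ be the block matrix of Theorem 4, with each $\eta(K)$ replaced by $y^2+\eta(K)$. If $\mathcal L_y(K)\ge0$, then $K\ge0$. For $y>0$ and $K\ge0$, define
$$T(K)=\Big(1+\eta^*\big((y^2+\eta(K))^{-1}\big)\Big)^{-1}.$$

By Schur complements, $\mathcal L_y(K)\ge0$ is equivalent to $K\ge K\,T(K)^{-1}K$. With $H=T(K)^{-1/2}K\,T(K)^{-1/2}$, this says $H\ge H^2$, that is, $0\le H\le1$. Hence
$$\mathcal L_y(K)\ge0\iff0\le K\le T(K).$$

The map $T$ preserves order, and
$$T(yV_m)=yV_{m+1},\qquad T(yV)=yV.$$
In particular, $yV$ is feasible. Every feasible $K$ satisfies $K\le T(K)\le1=yV_0$. By induction $K\le yV_m$ for all $m$, and so $K\le yV$. Thus $yV(y)$ is the greatest solution of $\mathcal L_y(K)\ge0$.

Let $K_0$ be the image under $\mathbb E$ of the projection onto $\ker X$. Then $yV(y)\to K_0$ as $y\to0$, so $\mathcal L_0(K_0)\ge0$. Conversely, $\mathcal L_0(K)\ge0$ implies $\mathcal L_y(K)\ge0$ for every $y>0$, and hence $K\le K_0$. So $K_0$ is the unique maximizer of the trace. By (K2), $\operatorname{Tr}K_0=N-r$.

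Finally, use the notation of §4.3. The space $\ker X_1\subset\ker X$ has dimension at least $\dim E_--\dim AE_-=N-r$, so the two kernels coincide. Thus $K_0$ is supported on $E_-$. Lemma 8, applied to $A_1^*$, shows that it is positive definite there. ∎
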